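\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Proj}{\mbox{-{\rm Proj}}}
\newcommand{\Inj}{\mbox{-{\rm Inj}}}
\newcommand{\Mod}{\mbox{-{\rm Mod}}}

\begin{document}
\title[Gorenstein Covers of Rings with Dualizing Complexes]{Gorenstein Covers of Rings with Dualizing Complexes}
\author{Claude}
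\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a noncommutative form of Sharp's conjecture: a noetherian
algebra over a field has a dualizing complex if and only if it has a
Gorenstein cover, which is a homologically well-behaved surjection
from a coherent Gorenstein algebra. It follows that Iyengar--Krause's
equivalence for such an algebra is a Verdier quotient of Chen's
equivalence for the cover. We also prove that every module-finite
algebra over a commutative ring is a quotient of a symmetric algebra
which is free of finite rank. In particular, a Noether algebra whose
center has a dualizing complex is a quotient of a noetherian
Gorenstein ring.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $k$ be a field and let $R$ be a $k$-algebra which is noetherian
on both sides. A complex $D$ of $R$-bimodules with bounded cohomology
is a \emph{dualizing complex} (\cite[Definition 1.1]{YZ}) if it has
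the following properties:
\begin{enumerate}
\item[(D1)] each $H^i(D)$ is finitely generated on both sides;
\item[(D2)] $D$ has finite injective dimension on both sides;
\item[(D3)] the homotheties $R\rightarrow \RHom_{R^\op}(D,D)$ and
$R^\op\rightarrow \RHom_R(D,D)$ are isomorphisms.
\end{enumerate}
A noetherian ring is \emph{Gorenstein} if it has finite injective
dimension over itself on both sides. For $R$, this says that $R$
itself is a dualizing complex.

\vskip 5pt

Sharp conjectured that a commutative noetherian ring has a dualizing
complex only if it is a quotient of a commutative Gorenstein ring
(\cite{Sh}). This was proved by Kawasaki (\cite[Corollary 1.4]{Ka}).
His proof uses Rees algebras of ideals built from systems of
parameters, a tool which is unavailable for rings with few two-sided
ideals. If $D$ has only one nonzero cohomology, then the trivial
extension of $R$ by this bimodule is Gorenstein; this idea goes back
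to Foxby and Reiten (\cite{Fo,Re}). In general the trivial extension
$R\ltimes D$ is only a Gorenstein differential graded (= DG) ring;
see J{\o}rgensen \cite[Theorem 2.2]{Jo} for commutative local rings
and Shaul \cite[Theorem 4.5]{Sha} for noncommutative rings. To our
knowledge, no general result of this kind with an ordinary ring in
place of a DG ring is available in the noncommutative case.

\vskip 5pt

A ring is \emph{left-Gorenstein} if its left modules of finite
projective dimension are the same as those of finite injective
dimension (\cite{Bel}). We call a ring $\Gamma$ \emph{coherent
Gorenstein} if it is coherent on both sides and both $\Gamma$ and
$\Gamma^\op$ are left-Gorenstein. For noetherian rings this is the
Gorenstein property above. The central notion of the paper is the
following one.

\begin{defn}\label{defn:cover}
A surjective homomorphism $\Gamma\rightarrow R$ of $k$-algebras with
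kernel $I$ is a \emph{Gorenstein cover} of $R$ provided that
\begin{enumerate}
\item[(GC0)] $\Gamma$ is coherent Gorenstein, and $I$ is finitely
generated as a left ideal and as a right ideal;
\item[(GC1)] $\Tor_i^\Gamma(R,R)=0$ for all $i\geq 1$;
\item[(GC2)] $I$ annihilates the right modules
$\Ext^i_\Gamma(R,\Gamma)$ and the left modules
$\Ext^i_{\Gamma^\op}(R,\Gamma)$ for all $i\geq 0$.
\end{enumerate}
\end{defn}

Condition (GC1) means that the derived category of $R$ is a full
subcategory of that of $\Gamma$ (compare \cite{GL}). Condition (GC2)
is a left-right symmetry, which holds trivially for commutative
rings. We prove that the existence of a dualizing complex is always
explained by a Gorenstein cover.

\vskip 5pt

\noindent {\bf Theorem A.}\; \emph{A noetherian algebra $R$ over a
field has a dualizing complex if and only if it has a Gorenstein
cover $\Gamma\rightarrow R$. In this case $\RHom_\Gamma(R,\Gamma)$ is
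a dualizing complex of $R$.}

\vskip 5pt

No grading, Cohen--Macaulay condition or polynomial identity is
assumed. Even for commutative $R$ the theorem differs from
Kawasaki's: (GC1) implies $I=I^2$, so that $\Gamma$ can be
commutative only if $R$ is a direct factor of $\Gamma$, and hence
Gorenstein.

\vskip 5pt

In the proof we place $D$ in high \emph{positive} degrees, resolve
$R\ltimes D$ by a free DG algebra $A$, and take for $\Gamma$ the
algebra of morphisms between $A$ and the cones of the identities of
its shifts. The reason why $\Gamma$ is Gorenstein is adapted from the
work of Keller--Reiten \cite{KR} and Iyama--Solberg \cite{IS} on
(pre)cluster tilting objects, with $D$ in the role of the duality
over the ground field.

\vskip 5pt

Theorem A links two known equivalences between homotopy categories.
Using balanced pairs, Chen obtained a triangle-equivalence
$\K(\Gamma\Proj)\simeq\K(\Gamma\Inj)$ for every left-Gorenstein ring
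$\Gamma$ (\cite[Theorem B]{Ch}). Iyengar and Krause obtained
$\K(R\Proj)\simeq \K(R\Inj)$ for every noetherian ring $R$ with a
dualizing complex (\cite[Theorem 4.2]{IK}). Chen showed that the two
agree for commutative Gorenstein rings (\cite[Proposition 6.2]{Ch}).
We show that for an arbitrary Gorenstein cover, Iyengar--Krause's
equivalence for $R$ is a Verdier quotient of Chen's equivalence for
$\Gamma$; see Proposition \ref{prop:comparison}.

\vskip 5pt

The cover that we construct is not noetherian, and we do not know
whether every algebra with a dualizing complex is a quotient of a
\emph{noetherian} Gorenstein ring. The next theorem supplies
noetherian Gorenstein rings in the module-finite case, with no ground
field. An algebra $\Gamma$ over a commutative ring $S$ is
\emph{symmetric} if $\Gamma\simeq \Hom_S(\Gamma,S)$ as bimodules.

\vskip 5pt

\noindent {\bf Theorem B.}\; \emph{Let $S$ be a commutative ring and
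let $\Lambda$ be an $S$-algebra which is finitely generated as an
$S$-module. Then $\Lambda$ is a quotient of a symmetric $S$-algebra
which is free of finite rank as an $S$-module.}

\vskip 5pt

The proof transfers to regular base rings an argument which
Raedschelders and Stevenson sketch for finite dimensional models of
DG algebras over a field (\cite[Section 3]{RS}). Together with
Kawasaki's theorem, Theorem B yields Sharp's statement for
\emph{Noether algebras}, that is, for module-finite algebras over
commutative noetherian rings.

\vskip 5pt

\noindent {\bf Corollary C.}\; \emph{The center of a Noether algebra
$\Lambda$ has a dualizing complex if and only if $\Lambda$ is a
quotient of a symmetric algebra $\Gamma$ which is free of finite rank
over a commutative Gorenstein ring $S$. Any such $\Gamma$ is a
noetherian Gorenstein ring.}

\begin{proof}
If the center has a dualizing complex, then it is a quotient of a
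commutative Gorenstein ring $S$ by \cite[Corollary 1.4]{Ka}, and
Theorem B applies to the $S$-algebra $\Lambda$. Conversely, let
$\Gamma$ and $S$ be given, and let $E^\bullet$ be a finite injective
resolution of $S$. The center $Z$ of $\Lambda$ is module-finite over
$S$, so $\Hom_S(Z,E^\bullet)$ is a dualizing complex of $Z$. Finally,
$\Hom_S(\Gamma,E^\bullet)$ is a finite injective resolution of
$\Hom_S(\Gamma,S)\simeq\Gamma$ on either side.
\end{proof}

Our conventions are as follows. Modules over a ring $\Gamma$ are left
modules unless stated otherwise, and right modules are identified
with $\Gamma^\op$-modules. We write $\Gamma\Mod$, $\Gamma\Proj$ and
$\Gamma\Inj$ for the categories of all, of projective and of
injective modules. On bimodules over $k$-algebras the field $k$ acts
centrally; thus an injective bimodule is injective on each side.
Differentials have degree $1$ and are denoted by $\partial$. The
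symbols $Z^i$, $H^i$ and $[1]$ stand for cocycles, cohomology and
shift, $\K$ and $\D$ for homotopy and derived categories, and
$M^{(\kappa)}$ for a direct sum of $\kappa$ copies of $M$. For DG
algebras and their derived categories see \cite{Ke}.

\section{Gorenstein Cover and Dualizing Complex}

This section contains a criterion for the coherent Gorenstein
property, and the ``if'' part of Theorem A. The criterion combines
standard facts; we include the short argument.

\begin{lem}\label{lem:criterion}
Let $\Gamma$ be a ring which is coherent on both sides. Assume that
all free left modules and all free right modules have injective
dimension at most $n$. Then $\Gamma$ is coherent Gorenstein.
\end{lem}

\begin{proof}
By symmetry it is enough to show that an injective left module $E$
has finite projective dimension. A finitely presented right module
$N$ has a resolution by finitely generated projective modules, whence
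$$\Tor_i^\Gamma(N,E)\simeq \Hom_\Gamma(\Ext^i_{\Gamma^\op}(N,\Gamma),E)=0
\quad\mbox{for } i>n.$$
So $E$ has finite flat dimension. If a nonzero left module $M$ has
finite projective dimension $p$, then $\Ext^p_\Gamma(M,P)\neq 0$ for
some free module $P$, and thus $p\leq n$. Over a ring with such a
bound, every flat left module has finite projective dimension
(\cite[Proposition 6]{Je}). Hence so does $E$.
\end{proof}

Let $\Gamma\rightarrow R$ be a Gorenstein cover of a noetherian
algebra, with kernel $I$. By (GC1) we have
$R\otimes^{\mathbf{L}}_\Gamma R\simeq R$. By adjunction, any left
$R$-module $M$ satisfies
\begin{equation}\label{eq:epi}
\Hom_\Gamma(R,M)=M \quad\mbox{and}\quad \Ext^i_\Gamma(R,M)=0 \mbox{ for } i\geq 1,
\end{equation}
and the same holds for right modules. Take an injective resolution
$\Gamma\rightarrow J$ of $\Gamma$-bimodules and consider the
subcomplexes
$$L=\{x\in J\; |\; Ix=0\},\qquad L'=\{x\in J\; |\; xI=0\},\qquad D_\Gamma=L\cap L'.$$
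They consist of injective modules over $R\otimes_k\Gamma^\op$,
$\Gamma\otimes_k R^\op$ and $R\otimes_k R^\op$, respectively. Note
that $L=\RHom_\Gamma(R,\Gamma)$ and $L'=\RHom_{\Gamma^\op}(R,\Gamma)$.

\begin{prop}\label{prop:dualizing}
The inclusions $D_\Gamma\rightarrow L$ and $D_\Gamma\rightarrow L'$
are quasi-isomorphisms, and $D_\Gamma$ is a dualizing complex of $R$.
Moreover, $\RHom_R(M,D_\Gamma)\simeq\RHom_\Gamma(M,\Gamma)$ for each
$R$-module $M$.
\end{prop}

\begin{proof}
The complex $L$ is bounded below and consists of injective right
$\Gamma$-modules, so that $D_\Gamma=\RHom_{\Gamma^\op}(R,L)$. The
cohomology of $L$ is bounded, and by (GC2) it consists of right
$R$-modules. Now (\ref{eq:epi}) shows that $D_\Gamma\rightarrow L$ is
a quasi-isomorphism. The case of $L'$ is symmetric, and so we check
(D1)--(D3) on one side only.

\vskip 3pt

By (GC0) the left $\Gamma$-module $R$ has a resolution by finitely
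generated projective modules. Since $\Gamma$ is right coherent, each
$H^i(D_\Gamma)\simeq\Ext^i_\Gamma(R,\Gamma)$ is a finitely generated
right module. This is (D1). The equality
$\Hom_R(M,L)=\Hom_\Gamma(M,J)$ gives the last assertion, and then
(D2).

\vskip 3pt

For (D3), consider the quasi-isomorphisms
$$\Hom_{R^\op}(D_\Gamma,D_\Gamma)\longrightarrow \Hom_{R^\op}(D_\Gamma,L')
=\Hom_{\Gamma^\op}(D_\Gamma,J)\longleftarrow \Hom_{\Gamma^\op}(L,J).$$
They identify the homothety with the biduality map
$$M\longrightarrow \Hom_{\Gamma^\op}(\Hom_\Gamma(M,J),J)$$
for $M=R$. The latter map is a quasi-isomorphism for finitely
generated projective modules $M$. Because $\Gamma$ has finite
injective dimension on both sides, the usual way-out argument
(\cite[Chapter I, \S 7]{Har}) extends this to every module with a
resolution by finitely generated projective modules, in particular to
$R$.
\end{proof}

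\section{Modules over a Free DG Algebra}

Here we attach a free DG algebra to a dualizing complex, and prove
the extension property on which Theorem A rests.

\vskip 5pt

Let $R$ be a noetherian $k$-algebra with a dualizing complex $D$.
After shifting and truncating an injective resolution of bimodules,
we may assume that $D$ is concentrated in degrees $0,\dots,d$ and
that its terms are injective on both sides. Put $\omega=D[-d-2]$,
which lies in degrees $d+2,\dots,2d+2$. Let $T=R\oplus\omega$ be the
trivial extension DG algebra, in which $\omega\cdot\omega=0$.

\vskip 5pt

Choose a quasi-isomorphism $A\rightarrow T$ of DG algebras such that
$A=k\langle V\rangle$ is free as a graded algebra, where
$V=\bigoplus_{s\geq 0}V_s$ is a sum of graded spaces with
$\partial V_0=0$ and
$\partial V_s\subseteq k\langle V_0\oplus\dots\oplus V_{s-1}\rangle$.
One obtains it by letting $V_0$ map onto the cohomology of $T$, and
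then successively killing the kernel on cohomology. We have
\begin{equation}\label{eq:gap}
H^0(A)=R,\qquad H^i(A)=0 \;\mbox{ for } i<0 \mbox{ and for } 1\leq i\leq d+1,
\end{equation}
and all the $H^i(A)$ are finitely generated over $R$ on both sides.

\vskip 5pt

By a DG module we mean a right DG $A$-module. Let $\mathcal{C}$ be
the abelian category of DG modules and chain maps of degree zero. For
$i\in\mathbb{Z}$ let $C_i$ be the DG module which is free, as a
graded module, on an element $c_i$ of degree $i$ and on
$\partial c_i$. Then
$$\Hom_\mathcal{C}(A,Y)=Z^0(Y)\quad\mbox{and}\quad\Hom_\mathcal{C}(C_i,Y)=Y^i.$$
Each $C_i$ is contractible and is projective in $\mathcal{C}$. There
are exact sequences
\begin{equation}\label{eq:cone}
0\longrightarrow A[-i-1]\longrightarrow C_i\longrightarrow A[-i]\longrightarrow 0.
\end{equation}
Set $\mathcal{M}=\{A\}\cup\{C_i\;|\; i\in\mathbb{Z}\}$. A direct sum
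of copies of members of $\mathcal{M}$ will be called a
\emph{standard} DG module.

\vskip 5pt

Part (2) of the first lemma is known; compare \cite[Section 9.4]{Po}.

\begin{lem}\label{lem:free}
Let $Y$ be a DG submodule of a standard DG module.
\begin{enumerate}
\item As a graded module, $Y$ is projective.
\item The DG module $Y$ is homotopically projective, that is,
$\Hom_{\K(A)}(Y,-)=\Hom_{\D(A)}(Y,-)$.
\item If $Y$ is finitely generated, then so is the right $R$-module
$H^0(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel $\Omega$ of the multiplication $A\otimes_kA\rightarrow A$
is a DG bimodule. As a graded bimodule it is isomorphic to
$A\otimes_kV\otimes_kA$, where $v\in V$ corresponds to
$v\otimes 1-1\otimes v$. For any graded right module $N$ we get a
graded free resolution
\begin{equation}\label{eq:bar}
0\longrightarrow N\otimes_A\Omega\longrightarrow N\otimes_kA\longrightarrow N\longrightarrow 0.
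\end{equation}
Thus $A$ is graded hereditary, which proves (1).

\vskip 3pt

For $N=Y$ the sequence (\ref{eq:bar}) consists of DG modules, and it
splits as a sequence of graded modules. For any complex $W$ of vector
spaces, $W\otimes_kA$ is homotopically projective. This applies to
the middle term. By the condition on $\partial V_s$, the left term is
the union of a graded split chain of DG submodules with factors
$(Y\otimes_kV_s)\otimes_kA$. So it is homotopically projective too,
and (2) follows.

\vskip 3pt

If $Y$ is finitely generated, then by (2) it is compact in $\D(A)$.
Hence it lies in the thick subcategory generated by $A$
(\cite[Theorem 5.3]{Ke}). Since $R$ is right noetherian and the
$H^i(A)$ are finitely generated, we obtain (3).
\end{proof}

The next lemma is where the dualizing property is used. The
self-duality of $T$ in its proof is the one of \cite{Jo,Sha}.

\begin{lem}\label{lem:duality}
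Let $Y$ be a DG module with $H^i(Y)=0$ for $1\leq i\leq d+1$. Then
$\Hom_{\D(A)}(Y,P[d+1])=0$ for every standard DG module $P$.
\end{lem}

\begin{proof}
In $\D(A)$ we have $P\simeq A^{(\kappa)}$ for some $\kappa$.
Restriction is an equivalence $\D(T)\simeq\D(A)$, so we may work with
right DG $T$-modules and $P=T^{(\kappa)}$.

Since $R$ is right noetherian, $\omega^{(\kappa)}$ is a bounded
complex of injective right modules. Hence the coinduced DG $T$-module
$\Hom_{R^\op}(T,\omega^{(\kappa)})$ is homotopically injective. The
projection $T^{(\kappa)}\rightarrow\omega^{(\kappa)}$ is adjoint to a
morphism of DG $T$-modules
$$T^{(\kappa)}\longrightarrow \Hom_{R^\op}(T,\omega^{(\kappa)}).$$
As a chain map, it is the direct sum of the isomorphism
$\omega^{(\kappa)}\simeq\Hom_{R^\op}(R,\omega^{(\kappa)})$ and the
natural map
$R^{(\kappa)}\rightarrow\Hom_{R^\op}(\omega,\omega^{(\kappa)})$. The
latter is a quasi-isomorphism by (D3), because by (D1) the functor
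$\RHom_{R^\op}(\omega,-)$ commutes with direct sums of copies of
$\omega$. Consequently
$$\Hom_{\D(T)}(Y,T^{(\kappa)}[d+1])\simeq\Hom_{\K(R^\op\Mod)}(Y,\omega^{(\kappa)}[d+1]).$$
The complex $\omega^{(\kappa)}[d+1]$ consists of injective modules
placed in degrees $1,\dots,d+1$, where $Y$ has no cohomology. So the
right hand side is zero.
\end{proof}

\begin{prop}\label{prop:key}
Let $Y_2$ be a DG submodule of a standard DG module. For $j\geq 2$
let
$$0\longrightarrow Y_{j+1}\longrightarrow M_j\longrightarrow Y_j\longrightarrow 0$$
be exact sequences in $\mathcal{C}$ such that $M_j$ is standard and
$Z^0(M_j)\rightarrow Z^0(Y_j)$ is surjective. If $j\geq 2d+3$, then
every morphism from $Y_{j+1}$ to a standard DG module $P$ extends to
$M_j$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:free} all the $Y_j$ are homotopically projective,
and the sequences are graded split. So they yield distinguished
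triangles in $\K(A)$.

By (\ref{eq:gap}) we have $H^i(M_j)=0$ for $1\leq i\leq d+1$. For
these $i$ the connecting map $H^{i-1}(Y_j)\rightarrow H^i(Y_{j+1})$
is therefore surjective. For $i=1$ it is also zero, since
$H^0(M_j)\rightarrow H^0(Y_j)$ is surjective. By induction on $i$ we
get $H^i(Y_j)=0$ whenever $1\leq i\leq d+1$ and $j\geq i+2$. Lemma
\ref{lem:duality} now gives
$$\Hom_{\K(A)}(Y_j,P[d+1])=0\quad\mbox{for } j\geq d+3.$$

For $1\leq i\leq d$ the group $\Hom_{\K(A)}(M_j,P[i])$ is a product
of copies of $H^i(P)=0$. Hence $\Hom_{\K(A)}(Y_{j+1},P[i])$ embeds
into $\Hom_{\K(A)}(Y_j,P[i+1])$. Composing $d$ of these embeddings,
we find that $\Hom_{\K(A)}(Y_j,P[1])=0$ for $j\geq 2d+3$. For such
$j$, any morphism $Y_{j+1}\rightarrow P$ extends to $M_j$ up to
homotopy. A null-homotopic morphism extends because the sequence is
graded split. This completes the proof.
\end{proof}

\section{Proof of Theorem A}

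We retain the notation of Section 3 and construct a Gorenstein cover
of $R$.

\vskip 5pt

Consider the algebra without identity
$$U=\bigoplus_{M,M'\in\mathcal{M}}\Hom_\mathcal{C}(M,M'),$$
in which the product of two morphisms is their composite if it is
defined, and zero otherwise. Let $\Gamma=k\oplus U$ be the algebra
obtained by adjoining an identity. Write $f={\rm Id}_A$ and
$e_i={\rm Id}_{C_i}$. Each finite subset of $U$ lies in
$\varepsilon U\varepsilon$ for some finite sum $\varepsilon$ of these
orthogonal idempotents.

\vskip 5pt

A DG module $Y$ gives a right $\Gamma$-module
$h(Y)=\bigoplus_{M\in\mathcal{M}}\Hom_\mathcal{C}(M,Y)$. The functor
$h$ is left exact and commutes with direct sums. We have
$h(A)=f\Gamma$ and $h(C_i)=e_i\Gamma$. So for a standard DG module
$M$ the module $h(M)$ is projective, and
\begin{equation}\label{eq:yoneda}
\Hom_{\Gamma^\op}(h(M),h(Y))=\Hom_\mathcal{C}(M,Y).
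\end{equation}
Call a right $\Gamma$-module $N$ \emph{unitary} if $NU=N$. Submodules
of unitary modules are unitary, and the unitary modules are precisely
the quotients of the modules $h(M)$ with $M$ standard.

\begin{lem}\label{lem:injdim}
Every free right $\Gamma$-module has injective dimension at most
$2d+3$.
\end{lem}

\begin{proof}
Let $P$ be a standard DG module and let $N$ be a unitary module. By
(\ref{eq:yoneda}), $N$ has a projective resolution of the form
$$\cdots\longrightarrow h(M_2)\longrightarrow h(M_1)\longrightarrow h(M_0)\longrightarrow N\longrightarrow 0$$
with $M_\bullet$ a complex of standard DG modules, and
$\Ext^*_{\Gamma^\op}(N,h(P))$ is the cohomology of
$\Hom_\mathcal{C}(M_\bullet,P)$. For $j\geq 2$ let $Y_j$ be the
kernel of $M_{j-1}\rightarrow M_{j-2}$. Then
$h(M_j)\rightarrow h(Y_j)$ is surjective, which means that both
$M_j\rightarrow Y_j$ and $Z^0(M_j)\rightarrow Z^0(Y_j)$ are
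surjective. A cocycle in $\Hom_\mathcal{C}(M_{j+1},P)$ is the same as
a morphism $Y_{j+1}\rightarrow P$, and it is a coboundary if this
morphism extends to $M_j$. By Proposition \ref{prop:key},
$$\Ext^i_{\Gamma^\op}(N,h(P))=0\quad\mbox{for } i>2d+3.$$

Now let $N$ be arbitrary. Then $NU$ is unitary, and $N/NU$ is a
direct sum of copies of $k=\Gamma/U$. The right module
$U=f\Gamma\oplus\bigoplus_ie_i\Gamma$ is projective, so $N/NU$ has
projective dimension at most one. Hence $h(P)$ has injective
dimension at most $2d+3$.

Finally consider the exact sequence
$0\rightarrow U^{(\kappa)}\rightarrow\Gamma^{(\kappa)}\rightarrow k^{(\kappa)}\rightarrow 0$.
Its first term is of the form $h(P)$. Since $u\in uU$ for each
$u\in U$, the left $\Gamma$-module $k$ is flat. Thus
$\Hom_{\Gamma^\op}(-,k^{(\kappa)})=\Hom_k(-\otimes_\Gamma k,k^{(\kappa)})$
is exact, and the last term is injective. The lemma follows.
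\end{proof}

\begin{lem}\label{lem:coherent}
The algebra $\Gamma$ is right coherent.
\end{lem}

\begin{proof}
Let $g\colon M_1\rightarrow M_0$ be a morphism between finite direct
sums of members of $\mathcal{M}$, with kernel $Y$. We claim that
$h(Y)$, which is the kernel of $h(g)$, is finitely generated. The
image of $g$ is graded projective by Lemma \ref{lem:free}(1). So $Y$
is a graded direct summand of $M_1$, and is generated by finitely
many homogeneous elements $y_\alpha$. By Lemma \ref{lem:free}(3) the
classes of finitely many $z_\beta\in Z^0(Y)$ generate $H^0(Y)$.
Regard $y_\alpha$ as a morphism $C_{|y_\alpha|}\rightarrow Y$ and
$z_\beta$ as a morphism $A\rightarrow Y$. Any morphism
$C_i\rightarrow Y$ lies in the submodule of $h(Y)$ generated by the
$y_\alpha$, since $C_i$ is projective. Any element of $Z^0(Y)$ has
the form $\sum z_\beta a_\beta+\partial y$ with $a_\beta\in Z^0(A)$,
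and the morphism $\partial y\colon A\rightarrow Y$ factors through
$C_{-1}$. This proves the claim.

Let $\varphi\colon\Gamma^r\rightarrow\Gamma^s$ be a homomorphism of
free right modules. It is the left multiplication by a matrix with
entries in $k+\varepsilon U\varepsilon$, for some $\varepsilon$ as
above. These entries commute with $\varepsilon$. So $\varphi$ is the
direct sum of a map
$(\varepsilon\Gamma)^r\rightarrow(\varepsilon\Gamma)^s$ and a map
$((1-\varepsilon)\Gamma)^r\rightarrow((1-\varepsilon)\Gamma)^s$. The
first has a finitely generated kernel by the claim and
(\ref{eq:yoneda}). The second is given by a matrix over $k$, so its
kernel is a finite direct sum of copies of $(1-\varepsilon)\Gamma$.
\end{proof}

Put $I=\Gamma(1-f)\Gamma$. We have $f\Gamma f=Z^0(A)$, and $fIf$ is
spanned by the endomorphisms of $A$ which factor through some $C_i$.
These endomorphisms are coboundaries, as $C_i$ is contractible, and
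every coboundary factors through $C_{-1}$. Therefore
$$\Gamma/I\simeq f\Gamma f/fIf=H^0(A)=R.$$

\begin{lem}\label{lem:resolution}
The ideal $I$ is finitely generated as a right ideal, and it
annihilates the left modules $\Ext^i_{\Gamma^\op}(R,\Gamma)$.
Moreover, $\Tor^\Gamma_i(R,R)=0$ for $i\geq 1$.
\end{lem}

\begin{proof}
Apply $h$ to (\ref{eq:cone}). The map $h(C_i)\rightarrow h(A[-i])$ is
surjective on the components $\Hom_\mathcal{C}(C_j,-)$. On the
component $Z^0$ its image consists of the coboundaries, so its
cokernel is $H^{-i}(A)$. By (\ref{eq:gap}) this is zero for $i\geq 1$,
and it is $R=f\Gamma/fI$ for $i=0$. Splicing, we get a projective
resolution of right modules
$$\cdots\longrightarrow e_1\Gamma\longrightarrow e_0\Gamma\longrightarrow f\Gamma\longrightarrow R\longrightarrow 0.$$
Hence $R$ is finitely presented and $I$ is finitely generated. As
$e_i\in I$, we have $e_i\Gamma\otimes_\Gamma R=0$, which gives the
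vanishing of $\Tor$.

The modules $\Ext^i_{\Gamma^\op}(R,\Gamma)$ are the cohomologies of
$\Gamma f\rightarrow\Gamma e_0\rightarrow\Gamma e_1\rightarrow\cdots$.
As a complex of vector spaces this is the direct sum, over
$M\in\mathcal{M}$, of its images under ${\rm Id}_M$, namely of the
complexes
$$0\longrightarrow Z^0(M)\longrightarrow M^0\stackrel{\partial}\longrightarrow M^1\stackrel{\partial}\longrightarrow\cdots.$$
These are acyclic for $M=C_j$. So $f$ acts as the identity on the
cohomology, and $I$ acts as zero.
\end{proof}

In view of Proposition \ref{prop:dualizing}, the following result
finishes the proof of Theorem A.

\begin{thm}\label{thm:A}
The homomorphism $\Gamma\rightarrow\Gamma/I=R$ is a Gorenstein cover.
\end{thm}

\begin{proof}
The complex $D$ is also dualizing for $R^\op$, and $A^\op$ is a free
DG algebra of the required form which is quasi-isomorphic to
$T^\op=R^\op\oplus\omega$. Let $\Gamma'$ be the algebra built from
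these data. The functor $\Hom_A(-,A)$ is a duality between the right
and the left DG modules which are graded free of finite rank. It
sends $A$ to $A$, and $C_i$ to the analogue of $C_{-i-1}$ over
$A^\op$. So it induces an isomorphism $\Gamma^\op\simeq\Gamma'$ which
preserves $f$. Consequently Lemmas \ref{lem:injdim},
\ref{lem:coherent} and \ref{lem:resolution} hold on both sides. Now
$\Gamma$ is coherent Gorenstein by Lemma \ref{lem:criterion}, and
Lemma \ref{lem:resolution} provides the remaining conditions of
Definition \ref{defn:cover}.
\end{proof}

\section{Proof of Theorem B}

We realize a module-finite algebra as the cohomology of a DG algebra
whose components are finitely generated and projective. The cocycles
of degree zero will then furnish the required algebra. This section
does not depend on the previous ones.

\vskip 5pt

The DG algebra below is the endomorphism algebra of the regular
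$A_\infty$-module, as in \cite[Section 3]{RS}. For
$A_\infty$-structures on projective resolutions compare \cite{Bu}.

\begin{prop}\label{prop:model}
Let $S$ be a commutative ring, and let $\Lambda$ be an $S$-algebra
with a finite resolution $\pi\colon G\rightarrow\Lambda$ by finitely
generated projective $S$-modules. Then there is a DG $S$-algebra $E$
such that each $E^i$ is a finitely generated projective $S$-module,
$H^i(E)=0$ for $i\neq 0$, and $H^0(E)\simeq\Lambda$ as $S$-algebras.
\end{prop}

\begin{proof}
All tensor products are over $S$. For each $n$ the map
$\Hom_S(G^{\otimes n},G)\rightarrow\Hom_S(G^{\otimes n},\Lambda)$ is
a surjective quasi-isomorphism, and its target vanishes in negative
degrees. Let $m_1=\partial$, and let $m_2\colon G\otimes G\rightarrow G$
be a chain map lifting the multiplication of $\Lambda$. Suppose that
$m_1,\dots,m_{n-1}$ satisfy the $A_\infty$-identities. The
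obstruction to finding $m_n$ is the class of a cocycle of degree
$3-n$ in $\Hom_S(G^{\otimes n},G)$. It vanishes for $n=3$ since
$\Lambda$ is associative, and for $n>3$ for degree reasons. Thus $G$
becomes an $A_\infty$-algebra (no unit is required), and $\pi$ is a
strict morphism.

\vskip 3pt

In other words, the tensor coalgebra
$B=\bigoplus_{n\geq 0}(G[1])^{\otimes n}$ is a DG coalgebra, and
$\pi$ defines a twisting cochain $\tau\colon B\rightarrow\Lambda^+$.
Here $\Lambda^+=S\oplus\Lambda$ is obtained by adjoining a new
identity. The quotient $\overline{B}=B/S$ is a right DG $B$-comodule,
and as a graded comodule it is the cofree comodule $G[1]\otimes B$.
Let $E$ be the DG algebra of comodule endomorphisms of
$\overline{B}$. As graded modules,
$$E\simeq\Hom_S(\overline{B},G[1]).$$
The complex $(G[1])^{\otimes n}$ lies in degrees $\leq -n$, and $G$
is bounded. So only finitely many $n$ contribute to a given $E^i$,
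and $E^i$ is finitely generated and projective.

\vskip 3pt

The twisted tensor product $P=\overline{B}\otimes_\tau\Lambda^+$ is a
bounded above complex of projective right $\Lambda^+$-modules. Let
$\alpha\colon P\rightarrow\Lambda[1]$ be the chain map which sends
$[x]\otimes\lambda$ to $\pi(x)\lambda$ and kills the tensors of
length at least two. Up to shift, the mapping cone of $\alpha$ is
also the mapping cone of
$$\overline{B}[-1]\longrightarrow B\otimes_\tau\Lambda,\qquad
[x_1|\cdots|x_n]\longmapsto\pm[x_1|\cdots|x_{n-1}]\otimes\pi(x_n).$$
Filter both sides increasingly by the number of tensor factors. The
induced maps on the factors are ${\rm Id}\otimes\pi\colon
(G[1])^{\otimes(n-1)}\otimes G\rightarrow(G[1])^{\otimes(n-1)}\otimes\Lambda$,
which are quasi-isomorphisms. So $\alpha$ is a quasi-isomorphism.
Since $\Lambda$ is a direct factor of the ring $\Lambda^+$, it is a
projective $\Lambda^+$-module. Hence the cohomology algebra of
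$\End_{\Lambda^+}(P)$ is $\Lambda$, concentrated in degree zero.

\vskip 3pt

It remains to see that the homomorphism of DG algebras
$E\rightarrow\End_{\Lambda^+}(P)$, $g\mapsto g\otimes{\rm Id}$, is a
quasi-isomorphism. We may compose it with the quasi-isomorphism
$\End_{\Lambda^+}(P)\rightarrow\Hom_{\Lambda^+}(P,\Lambda[1])$
induced by $\alpha$. On graded modules, the composite is the map
$\Hom_S(\overline{B},G[1])\rightarrow\Hom_S(\overline{B},\Lambda[1])$
induced by $\pi$. Filter both complexes by the subcomplexes of maps
vanishing on the tensors of length less than $n$. These filtrations
are finite in each degree. On the factors we get the
quasi-isomorphisms
$\Hom_S((G[1])^{\otimes n},G[1])\rightarrow\Hom_S((G[1])^{\otimes n},\Lambda[1])$,
and the assertion follows.
\end{proof}

\begin{thm}\label{thm:B}
Every module-finite algebra $\Lambda$ over a commutative ring $S$ is
a quotient of a symmetric $S$-algebra which is free of finite rank.
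\end{thm}

\begin{proof}
Let $x_1=1,x_2,\dots,x_r$ generate $\Lambda$ as an $S$-module, and
write $x_ix_j=\sum_ls_{ij}^lx_l$ for $2\leq i,j\leq r$. Let $S_0$ be
the polynomial ring over $\mathbb{Z}$ in variables $t_{ij}^l$, and
map it to $S$ by $t_{ij}^l\mapsto s_{ij}^l$. Let $\Lambda_0$ be the
$S_0$-algebra with generators $y_2,\dots,y_r$ and relations
$y_iy_j=\sum_lt_{ij}^ly_l$, where $y_1=1$. Then $\Lambda_0$ is
module-finite, and $S\otimes_{S_0}\Lambda_0$ maps onto $\Lambda$.

The ring $S_0$ is noetherian of finite global dimension. So
Proposition \ref{prop:model} applies to $\Lambda_0$ and gives a DG
$S_0$-algebra $E$. The algebra $Z^0(E)$ maps onto $\Lambda_0$. The
exact sequence
$$0\longrightarrow Z^0(E)\longrightarrow E^0\longrightarrow E^1\longrightarrow E^2\longrightarrow\cdots$$
exhibits the finitely generated $S_0$-module $Z^0(E)$ as a syzygy of
arbitrarily high order. Hence it is projective, and then free by the
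Quillen--Suslin theorem (\cite{Qu}). Thus
$\Delta=S\otimes_{S_0}Z^0(E)$ is free of finite rank over $S$ and
maps onto $\Lambda$. The same holds for the trivial extension
$\Delta\ltimes\Hom_S(\Delta,S)$, which is symmetric.
\end{proof}

\begin{rem}
If $S$ is noetherian of finite global dimension, then $\Lambda$ is
even a quotient of a noetherian ring of finite global dimension.
Indeed, the enveloping algebra of the Lie $S$-algebra $\Delta$ maps
onto $\Delta$, and its associated graded ring is a polynomial ring
over $S$. \hfill $\square$
\end{rem}

\section{Comparison of Homotopy Equivalences}

We end by relating Chen's equivalence for a Gorenstein cover to
Iyengar--Krause's equivalence for the algebra which it covers.

\vskip 5pt

Let $\Gamma\rightarrow R$ be any Gorenstein cover of a noetherian
algebra. By \cite[Theorem 6.9]{Bel} there is an integer $n$ which
bounds all finite injective dimensions of left and of right
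$\Gamma$-modules. Replace the complexes $J$, $L$ and $D_\Gamma$ of
Section 2 by their good truncations in degrees $\leq n$. Then $J$
consists of injective left $\Gamma$-modules, $L=\Hom_\Gamma(R,J)$
consists of injective left $R$-modules, and $D_\Gamma\rightarrow L$
is still a quasi-isomorphism. By Proposition \ref{prop:dualizing} and
its right hand version, the terms of $D_\Gamma$ are injective
$R$-modules on both sides. So
$$D_\Gamma\otimes_R-\colon\K(R\Proj)\longrightarrow\K(R\Inj)$$
is a triangle-equivalence by \cite[Theorem 4.2]{IK}. Any other
dualizing complex differs from $D_\Gamma$ by a two-sided tilting
complex (\cite[Section 4]{Ye}).

\vskip 5pt

Call a complex of modules over a ring \emph{negligible} if all chain
maps from it to complexes of injective modules are null-homotopic.
Let $F\colon\K(\Gamma\Proj)\rightarrow\K(\Gamma\Inj)$ be Chen's
equivalence. It comes with natural morphisms
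$\theta_P\colon P\rightarrow F(P)$ in $\K(\Gamma\Mod)$ whose mapping
cones are negligible (\cite[Sections 3--5]{Ch}). This property
determines $\theta_P$ up to a unique isomorphism.

\begin{lem}\label{lem:negligible}
The total complex of a finite exact sequence of complexes is
negligible. If the complexes consist of injective modules, then it is
contractible.
\end{lem}

\begin{proof}
For a complex $E$ of injective modules, the functor $\Hom(-,E)$ turns
the sequence into a finite exact sequence of complexes, whose total
complex is acyclic. For the second assertion take for $E$ the total
complex itself.
\end{proof}

\begin{prop}\label{prop:comparison}
The following diagram commutes up to a natural isomorphism, and both
vertical functors are Verdier quotient functors.
\[\xymatrix@C=55pt{
\K(\Gamma\Proj)\ar[r]^{F}_{\simeq}\ar[d]_{R\otimes_\Gamma-} & \K(\Gamma\Inj)\ar[d]^{\Hom_\Gamma(R,-)}\\
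\K(R\Proj)\ar[r]^{D_\Gamma\otimes_R-}_{\simeq} & \K(R\Inj)}\]
\end{prop}

\begin{proof}
Write $p=\Hom_\Gamma(R,-)$ and let $P\in\K(\Gamma\Proj)$. A term $W$
of $J\otimes_\Gamma P$ is a direct summand of a direct sum of
injective modules. Injective modules have bounded projective
dimension, so $W$ has finite projective dimension, and hence
injective dimension at most $n$. Therefore there is an exact sequence
of complexes
\begin{equation}\label{eq:cores}
0\longrightarrow J\otimes_\Gamma P\longrightarrow E_0\longrightarrow\cdots\longrightarrow E_n\longrightarrow 0
\end{equation}
in which the $E_j$ consist of injective modules. Let $E$ be the total
complex of $E_0\rightarrow\cdots\rightarrow E_n$. By Lemma
\ref{lem:negligible} both $P\rightarrow J\otimes_\Gamma P$ and
$J\otimes_\Gamma P\rightarrow E$ have negligible cones. So we may
identify $E$ with $F(P)$. The morphism
$J\otimes_\Gamma P\rightarrow F(P)$ is the unique extension of
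$\theta_P$ in $\K(\Gamma\Mod)$, and so it is natural in $P$.

\vskip 3pt

By (GC0) the functors $\Ext^i_\Gamma(R,-)$ commute with direct sums.
Hence $p(J\otimes_\Gamma P)=L\otimes_\Gamma P$, and
$\Ext^i_\Gamma(R,W)=0$ for $i\geq 1$. It follows that
(\ref{eq:cores}) remains exact under $p$. We obtain natural morphisms
$$D_\Gamma\otimes_R(R\otimes_\Gamma P)=D_\Gamma\otimes_\Gamma P\longrightarrow
L\otimes_\Gamma P\longrightarrow pF(P).$$
Since $R$ is noetherian, the cone of each of them is the total
complex of a finite exact sequence of complexes of injective
$R$-modules. By Lemma \ref{lem:negligible} both are homotopy
equivalences. So the diagram commutes.

\vskip 3pt

It now suffices to show that $p$ has a fully faithful left adjoint.
Denote injective resolutions by $\mathbf{i}_R$ and
$\mathbf{i}_\Gamma$. The categories $\K(R\Inj)$ and $\K(\Gamma\Inj)$
are compactly generated by the injective resolutions of finitely
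presented modules; see \cite[Proposition 2.3]{Kr} for noetherian
rings and \cite[Section 6]{St} for coherent rings. As $p$ preserves
products, it has a left adjoint $\lambda$ by Brown representability
(\cite[Section 8.6]{Ne}). Let $M$ be a finitely generated $R$-module;
it is finitely presented over $\Gamma$. For $Y\in\K(\Gamma\Inj)$,
\cite[Lemma 2.1]{Kr} gives
$$\Hom_\K(\mathbf{i}_RM,pY)\simeq\Hom_\K(M,pY)=\Hom_\K(M,Y)\simeq\Hom_\K(\mathbf{i}_\Gamma M,Y).$$
Thus $\lambda(\mathbf{i}_RM)\simeq\mathbf{i}_\Gamma M$ is compact,
and consequently $p$ preserves coproducts. By (\ref{eq:epi}) the
complex $p(\mathbf{i}_\Gamma M)$ is an injective resolution of $M$
over $R$. So the unit ${\rm Id}\rightarrow p\lambda$ is an
isomorphism on a set of compact generators, and therefore on the
whole of $\K(R\Inj)$.
\end{proof}

\end{document}
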